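# The honeycomb theorem for sums of Cheeger constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Caroccia's conjecture that the hexagonal honeycomb asymptotically minimizes the sum of the Cheeger constants of $k$ disjoint planar cells, with no assumption on the cells. In fact it minimizes their harmonic mean. We also obtain a remainder of optimal order, and show that all but $O(\sqrt k)$ cells of a nearly optimal cluster are arranged approximately as in the honeycomb.

## 1. Introduction

Write $|E|$ for the area and $P(E)$ for the perimeter of a planar set. Null sets are ignored. Put
$$r(E)=\frac{|E|}{P(E)},\qquad h(\Omega)=\inf_{E\subset\Omega}\frac1{r(E)} .$$
A set attaining the infimum is a *Cheeger set* of $\Omega$. A set is *self-Cheeger* if it is a Cheeger set of itself. The unit-area regular hexagon $H$ has $h(H)=\sqrt\pi+\sqrt[4]{12}=3.6336\ldots$ [9]. Define
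$$M_{k,p}(\Omega)=\inf\Big(\frac1k\sum_{j=1}^k h(\Omega_j)^p\Big)^{1/p},\qquad h_k(\Omega)=h(H)\sqrt{\frac{k}{|\Omega|}} .$$
The infimum is over *clusters*, that is, disjoint sets $\Omega_1,\dots,\Omega_k\subset\Omega$ of positive area and finite perimeter. The case $p=0$ is the geometric mean and $p=\infty$ is the maximum. Since $M_{k,p}$ increases with $p$, lower bounds get stronger as $p$ decreases.

### Previous results

- Caroccia [6] proved that the limit points of $\sqrt{|\Omega|/k}\,M_{k,1}$ lie between $2\sqrt\pi=3.5449\ldots$ and $h(H)$. He conjectured that $M_{k,1}/h_k\to1$. This is the 1-Laplacian version of the Caffarelli–Lin conjecture.
- Bucur, Fragalà, Velichkov and Verzini [5] proved this for $p=1,\infty$ when the cells are required to be convex.
- Bucur and Fragalà [4] removed convexity for $p=\infty$. They proved $M_{k,\infty}=h_k+o(\sqrt k)$ on Lipschitz domains and deduced the analogue for Robin eigenvalues.

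To my knowledge, the problem without convexity was open for every finite $p$. For related problems, Caroccia, DeMason and Maggi [7] count defects in a class of unit-area clusters of low perimeter. Cen [8] obtains sharp remainders for Dirichlet partitions, where the leading constant is unknown.

### New results

Let $S=h(H)^2$, and let $K$ be the Cheeger set of the regular hexagon of area $S$. By [9], $K$ is the 1-neighbourhood of a regular hexagon of area $\pi$. Thus
$$|K|=P(K)=A_*:=2\sqrt\pi\,h(H)=12.8810\ldots$$
A *flower* is a congruent copy $K^0$ of $K$ together with its reflections $K^1,\dots,K^6$ in its six straight sides. A member $E^0$ of a family of sets is *$\eta$-regular* if there are members $E^1,\dots,E^6$ and a flower with $|E^i\triangle K^i|<\eta$ for $0\le i\le6$. Otherwise it is an *$\eta$-defect*.

**Theorem 1.** Let $-1\le p\le\infty$.

(a) For every nonempty open $\Omega$ of finite area, $M_{k,p}(\Omega)/h_k(\Omega)\to1$.

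(b) If $\Omega$ is a bounded Lipschitz domain, then $|M_{k,p}(\Omega)-h_k(\Omega)|\le C_\Omega$ for all $k$ and $p$.

(c) If congruent copies of $\Omega$ tile the plane periodically, then $M_{k,p}(\Omega)\ge h_k(\Omega)$ for all $k$. For rectangles, $M_{k,p}(\Omega)\ge h_k(\Omega)+c|\Omega|^{-1/2}$ with an absolute constant $c>0$. So the order in (b) is optimal.

(d) Let $\Omega$ be bounded and Lipschitz. Take a cluster whose $p$-mean is at most $M_{k,p}(\Omega)+B$, choose a Cheeger set in each cell, and dilate by $h_k(\Omega)$. The resulting family has at most $C(\Omega,B,\eta)\sqrt k$ $\eta$-defects.

Part (a) with $p=1$ is Caroccia's conjecture. Parts (b) and (d) strengthen [4] even for $p=\infty$. Section 8 gives the Robin analogue and shows that (a) fails for $p\le-2$.

Theorem 1 comes from an exact inequality. For a lattice $\Lambda\subset\mathbb R^2$, a *$\Lambda$-packing* is a finite family $E_1,\dots,E_k\subset\mathbb R^2$ of sets of positive area and finite perimeter whose $\Lambda$-translates are all disjoint. These translates are the *cells*. The *deficit* of the packing is
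$$\mathcal D=\det\Lambda-S\sum_{j=1}^k\big(2r(E_j)-1\big).$$

**Theorem 2.** Every $\Lambda$-packing has $\mathcal D\ge0$. Equivalently, by optimizing over dilations,
$$\sum_{j=1}^k\frac{|E_j|}{P(E_j)}\le\frac{\sqrt{k\det\Lambda}}{h(H)} .\tag{1}$$
Equality holds in (1) only if the cells are the Cheeger sets of the tiles of a regular hexagonal tiling. Moreover, for each $\eta>0$ there is $c(\eta)>0$ such that every packing by self-Cheeger cells satisfies
$$\mathcal D\ge c(\eta)\,\#\{j: E_j\text{ is an $\eta$-defect of the family of cells}\}.\tag{2}$$

### Method and credit

We maximize the left side of (1), with a penalty for the number of cells, and extract two objects from a maximizer.

The first is the family of inner parallel curves introduced in [4]. Once each curve is multiplied by the pressure of its cell, the edges of neighbouring curves match exactly, as in Maxwell's reciprocal force diagrams.

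The second is a flat cone surface carrying a disc packing, obtained by collapsing the contacts between cells. On it we apply L. Fejes Tóth's power-diagram method [10]. For such diagrams on cone surfaces, see [2].

The regularity argument follows [6]. The cancellation of areas between arcs and chords, and the reflection of arcs, come from Hales [3]. We do not use his hexagonal isoperimetric inequality.

## 2. Standard facts

**(F1)** A planar set of finite area and perimeter is a countable disjoint union of indecomposable components, whose perimeters add up to its perimeter. An indecomposable set $E$ of finite area has essential diameter at most $P(E)/2$. See [1].

**(F2)** Suppose that $P(E)\le P(F)+C|E\triangle F|$ whenever $E\triangle F$ lies in a disc of a fixed small radius. Then the planar set $E$ is equivalent to an open set with $C^1$ boundary [11, Theorems 21.8 and 28.1].

**(F3)** A closed curve of length $L$ has signed area at most $L^2/4\pi$ in absolute value. A closed polygon of length $L$ with at most $N$ sides has signed area at most $c_NL^2/4\pi$, where
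$$c_N=\frac\pi N\cot\frac\pi N\quad(N\ge2),\qquad c_1=0 .$$
Self-intersections are allowed: ordering the sides by direction gives a convex polygon with at least the same signed area.

## 3. Maximal packings

To obtain (2) along with (1), we perturb $r$ slightly. For (1) alone, one may take $\varepsilon=0$ in Sections 3–6.

Fix $0<\delta\le1/2$. Let $\chi(A,P)$ be smooth, with values in $[0,1]$, equal to $0$ near $(A_*,A_*)$ and to $1$ at distance at least $\delta$ from this point. Put
$$s(A,P)=\frac AP\big(1+\varepsilon\chi(A,P)\big),\qquad s(E)=s(|E|,P(E)).$$

**Proposition 3.** If $\varepsilon>0$ is small enough, depending only on $\chi$, then every $\Lambda$-packing satisfies
$$S\sum_j(2s(E_j)-1)_+\le\det\Lambda .$$

The proof occupies Sections 3–6. For small $\varepsilon$, the *pressure* $\alpha=\partial_As$ and the *tension* $w=-\partial_Ps$ are positive everywhere. Put $\rho=w/\alpha$. We maximize
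$$J=\sum_j(2s(E_j)-1)$$
over $\Lambda$-packings with any number of members. Members with negative contribution can be discarded, so it suffices to prove $SJ\le\det\Lambda$. We may assume $\sup J>0$.

**Lemma 4.** There is a maximizer whose cells are bounded and indecomposable and have $r\ge0.49$.

*Proof.* We first show that any set $E$ can be replaced by at most two of its components without decreasing $J$. The isoperimetric inequality gives $r^2\le A/4\pi$, so some component $E'$ has the largest $r$. Let $E''=E\setminus E'$, which we may assume is not null. Then $r(E'')\le r(E)\le r(E')$.

If $\chi(E')=1$, then $s(E')\ge s(E)$ and we keep $E'$. Otherwise $0.9<r(E')<1.1$ and $P(E')<14$, so $s(E)-s(E')\le1.1\varepsilon$. There are then two cases.

- If $r(E'')\ge3/4$, a second component contributes at least $1/2$ to $J$. We keep it together with $E'$.
- If $r(E'')<3/4$, then
$$r(E')-r(E)=\big(r(E')-r(E'')\big)\frac{P(E'')}{P(E)}\ge0.01\min\{1,P(E'')\}.$$
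Also $|\chi(E)-\chi(E')|\le C_\chi\min\{1,P(E'')\}$. Hence $s(E')\ge s(E)$ for small $\varepsilon$, and we keep $E'$.

So we may take a maximizing sequence of indecomposable cells with $s>1/2$, hence with $r\ge0.49$. Their areas are bounded below. Their number, perimeters and diameters are bounded above. After lattice translations, compactness and lower semicontinuity in $BV$ give a maximizer. Apply the same reduction to it once more. ∎

A *contact* is a connected component of the intersection of the boundaries of two cells. The rest of a cell's boundary is *free*. Curvature is counted positive for convex sets.

**Lemma 5.** A maximizer with bounded cells has the following properties.

(a) Each cell is an open set with $C^1$ boundary, and no point lies on three boundaries.

(b) Each cell has finitely many contacts. Its free arcs have curvature $1/\rho$. A contact of $E$ with $\tilde E$ that is not a point has constant curvature, equal to $(\alpha-\tilde\alpha)/(w+\tilde w)$ as seen from $E$.

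(c) If the cells are indecomposable, each is a Jordan domain and has a free arc.

Parts (a) and (b) also hold for any locally finite family of disjoint bounded sets in which $\sum s$ cannot be increased by replacing finitely many members with as many bounded sets.

*Proof.* (a) Suppose that $E'$ differs from a cell $E$ only in a small disc and is disjoint from the other cells. Then $s(E')\le s(E)$. Since $\partial_Ps<0$, this gives
$$P(E)\le P(E')+C|E\triangle E'|.\tag{3}$$
Now let $F$ be any set differing from $E$ only in a small disc. For another cell $\tilde E$, submodularity of the perimeter and (3) give
$$P(F\setminus\tilde E)\le P(F)+P(\tilde E)-P(\tilde E\setminus F)\le P(F)+C|F\cap\tilde E|.\tag{4}$$
Remove from $F$, one at a time, the finitely many other cells meeting the disc, and apply (3) to what remains. We get $P(E)\le P(F)+C|E\triangle F|$, so (F2) applies. A cell has density $1/2$ at each boundary point, which excludes triple points.

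(b) The first variation gives $\alpha-w\kappa=0$ on free arcs, and $\alpha-\tilde\alpha=(w+\tilde w)\kappa$ inside contacts.

Near a contact point, the two boundaries are graphs $f\le\tilde f$ over an interval. On each component of $\{f<\tilde f\}$ both graphs are free. So $\tilde f-f$ is positive and strictly convex there, and cannot vanish at both ends. Therefore $\{f=\tilde f\}$ is connected. Finiteness follows by compactness.

(c) The cells are now connected. Suppose that $E$ has a hole, and let $\hat E$ be $E$ with all holes filled. Two lattice translates of $\hat E$ are disjoint or nested, and distinct translates of a bounded set cannot be nested. So changes inside $\hat E$ can be made periodically.

Slide the hole, with the cells it contains, until it first touches another boundary curve of $E$. Areas are unchanged and perimeters do not increase, so we again have a maximizer. In particular the perimeter has not dropped, so the two curves meet in a set of zero length. A touching point is then a boundary point at which the cell has density $0$. This contradicts (a).

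Finally, contacts are disjoint closed sets. If $E$ had no free arc, one contact would be all of $\partial E$. But two disjoint Jordan domains cannot have the same boundary. ∎

Fix the maximizer $E_1,\dots,E_k$ of Lemma 4. Let $n_j$ be the number of contacts of $E_j$, and let $t_j>0$ be the total turning angle of its free arcs. Modulo $\Lambda$, each contact occurs twice, with opposite curvatures. Hence
$$\sum_j t_j=2\pi k.\tag{5}$$

## 4. The force curves

Define
$$\Psi_N(L,a)=\max\Big\{\frac{a-L^2}2,\ Z+\frac{c_NZ^2}{20L^2}\Big\},\qquad Z=a-c_NL^2 .$$

**Lemma 6.** Let a closed curve of length $L>0$ and signed area $a/4\pi$ be divided into at most $N$ arcs. Let $Y/4\pi$ be the sum of the signed areas between the arcs and their chords. Then $Y\ge\Psi_N(L,a)$.

*Proof.* Reflect every arc in a line containing its chord. By (F3), $a-2Y\le L^2$, which is the first bound.

Let $\ell$ be the total length of the chords. Rotate and translate the arcs so that their chords follow one another along the horizontal axis. This gives a unit-speed curve $(\xi_1,\xi_2)$ from $(0,0)$ to $(\ell,0)$. We have $\ell^2/L\le\|\xi_1'\|_2^2\le L$, so Wirtinger's inequality yields
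$$\frac{|Y|}{4\pi}=\Big|\int_0^L\xi_2\xi_1'\Big|\le\frac L\pi\|\xi_2'\|_2\|\xi_1'\|_2\le\frac L\pi\sqrt{L^2-\ell^2}.$$
For the polygon of chords, (F3) gives $a-Y\le c_N\ell^2$. Therefore
$$Y\ge Z+\frac{c_NY^2}{16L^2}.$$
Suppose the second bound fails. Since $|Z|\le2L^2$, we then have $0\le Y-Z\le|Z|/10$. Thus $Y^2\ge0.81Z^2$, and the last display implies the second bound, a contradiction. ∎

Let $\gamma$ parametrize the boundary of a cell counterclockwise by arc length, and let $\nu$ be the outer normal. The *force curve* of the cell is
$$z=\alpha\gamma-w\nu,\qquad z'=(\alpha-w\kappa)\gamma' .$$
It is constant on free arcs. On a contact, Lemma 5 gives
$$\alpha-w\kappa=\frac{\alpha\tilde w+\tilde\alpha w}{w+\tilde w}>0 .$$
This expression is symmetric in the two cells. So the two force arcs belonging to a contact are translates of each other, with opposite orientations, and their contributions to $Y$ cancel.

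Use $\int\kappa=2\pi$, and expand $\frac12\oint z\times z'$. The length $L$ and signed area $a/4\pi$ of the force curve are then
$$L=\alpha P-2\pi w,\qquad a=4\pi(\alpha^2A-\alpha wP+\pi w^2).\tag{6}$$
Put $x=2\pi A/P^2\in(0,\frac12]$. Since $\nabla\chi$ has compact support, we have, uniformly in $(A,P)$,
$$\rho=r+O(\varepsilon),\qquad L=1-x+O(\varepsilon),\qquad a=x^2+O(\varepsilon).\tag{7}$$
In particular $L>0$. Summing Lemma 6 over the cells gives
$$\sum_j\Psi_{N_j}(L_j,a_j)\le0\qquad\text{whenever }N_j\ge n_j\text{ for all }j.\tag{8}$$

## 5. The empty space

Let $V\subset\mathbb R^2/\Lambda$ be the complement of the closed cells. Define
$$\sigma(\rho)=\max_{0\le\psi<\pi/2}\Big\{\frac\psi3-\rho^2(\tan\psi-\psi)\Big\}.$$

**Lemma 7.** There are positive integers $N_j\ge n_j$ such that
$$\sum_jN_j\le6k,\qquad |V|\ge\sum_j\Big(\frac\pi3-N_j\,\sigma(\rho_j)\Big).$$

*Proof.* **Step 1: a cone surface.** In $\overline V$, identify the two endpoints of each contact. The free arcs of $E_j$ now form a closed curve of length $\rho_jt_j$. Along it, glue a flat cone of radius $\rho_j$, angle $t_j$ and apex $o_j$. Call the result $\Sigma$.

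Near a point of a free arc, $\Sigma$ is isometric to the plane near a circle. Near a collapsed contact it consists of two cusps and two pieces of discs, and it is isometric to the plane near the common point of two tangent discs. So $\Sigma$ is a closed surface, flat away from the apexes, and the open cones are disjoint metric discs. By Gauss–Bonnet and (5), its Euler characteristic is $0$.

**Step 2: its power diagram.** Put
$$f(y)=\min_j\{\operatorname{dist}(y,o_j)^2-\rho_j^2\}.$$
A *ray to $y$* is a shortest path to $y$ from an apex attaining this minimum. Inside a cone, the only ray is the radius. A ray from $o_j$ contains no other apex $o_i$: reaching $o_i$ takes length greater than $\rho_j$, so $o_i$ would give a smaller value. Hence rays are straight.

Let $y$ be a point other than an apex. The rays to $y$ form a compact set. They are isolated, since each has a flat neighbourhood away from its apex, so there are finitely many. They arrive in distinct directions. Unfold them into a flat chart at $y$, with starting points $q_i$ and radii $\rho_{j(i)}$. Rays to nearby points are close to these rays, so near $y$
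$$f(y')=\min_i\{|y'-q_i|^2-\rho_{j(i)}^2\}.\tag{9}$$
The differences of the functions in (9) are affine.

Let $G$ be the set of points with at least two rays. By (9), $G$ is closed. Near each of its points it is either a line, or at least three half-lines with consecutive angles less than $\pi$. Along a line of $G$ the function $f$ is strictly convex, which excludes closed edges without vertices. Thus $G$ is a finite graph with straight edges and all degrees at least $3$.

Along a unit-speed ray $\gamma$ from $o_j$, the function $f(\gamma(t))-t^2+\rho_j^2$ is concave by (9). It is nonpositive and vanishes at both ends, so it vanishes identically. Hence initial parts of rays are rays.

Suppose an interior point of a ray lies in $G$. Then one of the affine differences in (9) is nonnegative along the ray and zero at that point, so it is zero at nearby points of the ray. The interior points lying in $G$ therefore form an open and closed set. This set omits the points near $o_j$, so it is empty.

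Conversely, by (9), a straight segment from $o_j$ remains a ray until it meets $G$. It must meet $G$, because $f$ is bounded.

It follows that $\Sigma\setminus G$ consists of $k$ star-shaped discs, one around each apex. Each side of each edge is the base of a flat triangle swept out by rays, and these triangles tile $\Sigma$. Let $N_j$ be the number of triangles at $o_j$. Since all degrees are at least $3$, Euler's formula shows that $G$ has at most $3k$ edges. Thus $\sum N_j\le6k$.

**Step 3: the triangles.** Every triangle at $o_j$ has height at least $\rho_j$. To see this, unfold the triangles around $o_j$ successively, repeating them if necessary. Keep the part in the half-plane that contains the given base and is bounded by its parallel through $o_j$. This part is convex, because the angles of $G$ are less than $\pi$. It contains the half-disc of radius $\rho_j$, and the base lies on a supporting line. This proves the claim.

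Each contact of $E_j$ gives a ray of length exactly $\rho_j$ from $o_j$ to $G$. Such a ray must be the altitude of its triangle. Distinct contacts give distinct rays, so $N_j\ge n_j$.

A triangle with apex angle $2\psi$ and height at least $\rho_j$ has area at least $\rho_j^2\tan\psi$. Its part outside the cone therefore has area at least
$$\rho_j^2(\tan\psi-\psi)\ge\psi/3-\sigma(\rho_j).$$
Summing gives $|V|\ge\sum_j(t_j/6-N_j\sigma(\rho_j))$. Now use (5). ∎

## 6. An inequality for one cell

We use the constants
$$x_*=\frac{\sqrt\pi}{h(H)}=0.48778\ldots,\qquad \beta=\frac{x_*}{1-x_*}=\sqrt{c_6}=0.95231\ldots,$$
$$m=\frac\pi\beta=3.29890\ldots,\qquad\lambda=\frac m{x_*^2},\qquad\mu=0.255 .$$
Note that $A_*=2\pi/x_*=2m(1+\beta)$. With $L$ and $a$ as in (6), put
$$\Phi_\varepsilon(A,P,N)=A+\frac\pi3-N\sigma(\rho)-S(2s-1)+\lambda\Psi_N(L,a)+\mu(N-6).$$
Since $\det\Lambda=\sum|E_j|+|V|$, Lemma 7 and (8) give
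$$\det\Lambda-SJ\ge\sum_j\Phi_\varepsilon\big(|E_j|,P(E_j),N_j\big).\tag{10}$$

**Lemma 8.** For $r\ge0.49$, $0<x\le1/2$ and integers $N\ge1$, we have $\Phi_0\ge0$. For $(A,P)$ outside any fixed neighbourhood of $(A_*,A_*)$, we have $\Phi_0\ge c\,(r+N)$ with some $c>0$.

*Proof.* For $\varepsilon=0$ we have $s=\rho=r$, $L=1-x$ and $a=x^2$. Write
$$r=1-u,\qquad x=x_*(1-v).$$
Then $1-x=(1-x_*)(1+\beta v)$. Allowing also $x=0$, the variable $v$ ranges over a compact interval contained in $(-0.0251,1]$.

**The function $\sigma$.** The maximum defining $\sigma(r)$ is attained at $\psi=\operatorname{arccot}(\sqrt3r)$. Hence
$$\sigma=(r^2+\tfrac13)\psi-\frac r{\sqrt3},\qquad\sigma'=2r(\psi-\tan\psi)<0,\qquad\sigma''=2\psi-\sin2\psi .$$
Put $b=-\sigma'(1)=0.10750\ldots$ Then $\sigma(1)=0.12078\ldots$ and
$$3b=2\sqrt3-\pi=S-A_*=\pi/3-6\sigma(1).$$
Since $\sigma''$ is positive and decreasing, Taylor's formula gives $\sigma(r)=\sigma(1)+bu+\theta(r)u^2$ with $\theta$ positive and decreasing. From $\sigma(0.49)<0.215$ we obtain
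$$0<\theta<\tfrac16,\quad\mu-\sigma(r)>0.04\quad(r\ge0.49);\qquad\sigma(r)<0.149\quad(r\ge0.8).$$

**Reduction.** We have
$$A=\frac{2\pi r^2}x=\frac{2\pi}x(u-v)^2+A_*(2r-1)+A_*v .$$
Put $R_N=\lambda\Psi_N(1-x,x^2)+A_*v$. Then
$$\Phi_0=\frac{2\pi}x(u-v)^2-6\theta u^2+R_N+(N-6)(\mu-\sigma(r)).$$
Since $2\pi/x\ge4\pi$ and $u^2\le6(u-v)^2+1.2v^2$, it follows that
$$\Phi_0\ge Q:=6.5(u-v)^2-1.2v^2+R_N+(N-6)(\mu-\sigma(r)).$$

**Three bounds for $R_N$.** The first entry of $\Psi_N$ is $x-\frac12$. Since $\lambda(\frac12-x_*)=0.1693\ldots$ and $A_*-\lambda x_*=6.1179\ldots$, we get
$$R_N\ge6.1v-0.17.\tag{11}$$

Put $g_N=m(c_N/c_6-1)$. The bound $\Psi_N\ge Z$ gives
$$R_N\ge\lambda Z+A_*v=m(1-\beta^2)v^2-g_N(1+\beta v)^2\ge-g_N(1+\beta v)^2.\tag{12}$$
The power series of $t\cot t$ shows that $c_N$ is concave for $N\ge2$. Also $g_1=-m$, $g_5=-0.1531\ldots$, $g_6=0$ and $g_7=0.0910\ldots$ Therefore
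$$g_N\le-0.153(6-N)\quad(N\le5),\qquad g_N\le0.092(N-6)\quad(N\ge7).$$

For $|v|\le0.04$ we have $(1+\beta v)^2\le1.08$. In this range $\zeta=(1-v)^2-(1+\beta v)^2$ satisfies $|\zeta|\ge3.9|v|$. For $N=6$ we have $Z=x_*^2\zeta$, so the full second entry of $\Psi_6$ gives
$$R_6\ge\frac{m\beta^4\zeta^2}{20(1+\beta v)^2}\ge1.9v^2\qquad(|v|\le0.04).\tag{13}$$

**Cases.**

1. Let $N\ge6$ and $v\ge0.04$. By (11), $Q\ge4.9v-0.17>0$.

2. Let $N=6$ and $v\le0.04$. By (13), $Q\ge6.5(u-v)^2+0.7v^2$.

3. Let $N\ge7$, $v\le0.04$ and $r\le0.8$. Then $u-v\ge0.2-v>0$, so (11) gives $Q\ge0.09+3.5v>0$.

4. Let $N\ge7$, $v\le0.04$ and $r\ge0.8$. By (12),
$$Q\ge(N-6)(0.255-0.149-0.1)-1.2v^2\ge0.006-0.002>0 .$$

5. Let $N\le5$ and $v\ge0.3$. By (11), $Q\ge4.9v-0.17-5\mu>0$.

6. Let $N\le5$ and $v\le0.3$, and put $n=6-N\in[1,5]$. By (12) and $\sigma(r)\ge\sigma(1)+bu$,
$$Q\ge6.5(u-v)^2+nb(u-v)+n(0.0187+b'v)-1.2v^2,$$
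where $b'=0.306\beta+b=0.3989\ldots$ The first two terms add up to at least $-n^2b^2/26\ge-0.0023n$. Since $0.016+b'v>0$, we get
$$Q\ge0.016+b'v-1.2v^2 .$$
This concave function is positive at $v=-0.0251$ and at $v=0.3$, hence in between.

So the continuous function $Q$ is positive except at $(u,v,N)=(0,0,6)$. By (11), we also have $Q\ge6.5(u-v)^2+0.04N-C$. The second assertion now follows by compactness. ∎

*Proof of Proposition 3.* Near $(A_*,A_*)$ we have $\Phi_\varepsilon=\Phi_0\ge0$. Everywhere, (7) gives $|\Phi_\varepsilon-\Phi_0|\le C_\chi\varepsilon(r+N)$. Indeed, $\sigma$ is Lipschitz, and the $\Psi_N$ are uniformly Lipschitz on the range in (7). By Lemma 8, $\Phi_\varepsilon\ge0$ for small $\varepsilon$. Now (10) gives $SJ\le\det\Lambda$. ∎

## 7. Proof of Theorem 2

Call a set *$\delta$-good* if its pair $(A,P)$ is at distance less than $\delta$ from $(A_*,A_*)$, and *bad* otherwise. Write $r_j=r(E_j)$. Proposition 3 gives
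$$\mathcal D\ge S\sum_j\big[(2s(E_j)-1)_+-(2r_j-1)\big].$$
Every term is nonnegative, and the term of a bad cell is at least $\max\{2\varepsilon r_j,1-2r_j\}$. Hence, with $c_\delta>0$,
$$\mathcal D\ge c_\delta\sum_{E_j\text{ bad}}(1+r_j)\ge0.\tag{14}$$
This proves (1).

A good self-Cheeger set is indecomposable. Indeed, each of its components has the same ratio $r$, and so has area at least $4\pi r^2$, while the total area is less than $8\pi r^2$. By (F1), such a set has diameter less than $7$.

**Lemma 9.** For every $\eta>0$ there is $\delta\in(0,1/2]$ with the following property. Let $E$ be an $\eta$-defect of a family of disjoint $\delta$-good self-Cheeger sets, and let $y\in E$. Then some members contained in the disc $B(y,1/\delta)$ can be replaced by as many sets in that disc, so that the family stays disjoint and $\sum r$ increases by at least $\delta$.

*Proof.* Otherwise take counterexamples with $\delta_n\to0$ and $y=0$. A fixed disc meets boundedly many members. Along a subsequence, the members $E_n^i$ that stay at bounded distance converge in $L^1$ to a locally finite disjoint family $(E^i)$. The limits satisfy $|E^i|=A_*$ and $P(E^i)\le A_*$.

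Replace finitely many limit sets $E^i$, $i\in I$, by bounded sets $F^i$, keeping the family disjoint. Put $F_n^i=F^i\setminus\bigcup_{l\notin I}E_n^l$. Inequality (4) holds for any self-Cheeger set $\tilde E$, with $C=h(\tilde E)$. So $|F_n^i|\to|F^i|$ and $P(F_n^i)\le P(F^i)+o(1)$. By the choice of the counterexamples,
$$\sum_{i\in I}r(F^i)\le\lim_n\Big(\sum_{i\in I}r(E_n^i)+\delta_n\Big)=\#I .$$
Taking $F^i=E^i$ shows that $P(E^i)=A_*$. The limit family is therefore maximal in the sense of Lemma 5, with $s=r$. In particular its cells are self-Cheeger, hence connected.

All limit cells have the same pressure and have $\rho=1$. Thus contacts are straight and free arcs have curvature $1$. The boundary of a hole would have total curvature $-2\pi$, so there are no holes and the cells are convex. Each cell is then the 1-neighbourhood of a convex polygon whose sides correspond to its contact segments. By Steiner's formulas, this polygon has area $\pi$ and perimeter $A_*-2\pi$, as does the regular hexagon of area $\pi$.

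Consider a vertex $q$ of the polygon, with adjacent outer normals $\nu$ and $\nu'$. By convexity, the two corresponding contacts are with different cells. These cells contain the unit discs centred at $q+2\nu$ and $q+2\nu'$. The discs are disjoint, so the angle between $\nu$ and $\nu'$ is at least $\pi/3$.

The polygon therefore has at most six sides. By the equality case of the isoperimetric inequality for hexagons, it is regular. So every limit cell is a copy of $K$ that shares each of its six straight sides with another copy. It is thus the centre of a flower. Hence the supposed defects are $\eta$-regular for large $n$, a contradiction. ∎

To prove (2), take $\delta$ from Lemma 9 and delete the bad cells. By (14), at most $C\mathcal D$ of the $E_j$ are deleted, and the remaining packing has deficit $\mathcal D'\le C\mathcal D$. Good defects remain defects. Let $n$ be their number.

Pass to a sublattice for which discs of radius $1/\delta$ embed in the torus. This multiplies $n$ and $\mathcal D'$ by the same factor. Each disc provided by Lemma 9 meets boundedly many of the others, so at least $cn$ of them are disjoint. Make the improvements in all these discs. The new deficit is still nonnegative, so $\mathcal D'\ge2S\delta cn$. This proves (2).

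Finally, suppose equality holds in (1). Dilate so that $\det\Lambda=kS$, which gives $\mathcal D=0$. The cells are self-Cheeger, since otherwise passing to a subset would make the deficit negative. They are good by (14), hence bounded. By (2), they are $\eta$-regular for every $\eta$. So every cell is the centre of an exact flower, and these flowers propagate to the honeycomb. ∎

## 8. Proof of Theorem 1

It suffices to prove the upper bounds for $p=\infty$ and the lower bounds for $p=-1$. In a bounded domain, replace each $\Omega_j$ by a Cheeger set $E_j$, so that $r_j=1/h(\Omega_j)$. For (b), (c) and (d), dilate by $h_k(\Omega)$, so that $|\Omega|=kS$ and $h_k=1$.

**(b)** In a regular hexagonal tiling with tile area between $S/2$ and $S$, only $O(\sqrt k)$ tiles meet $\partial\Omega$. For large $k$, the domain therefore contains $k$ disjoint regular hexagons of area $S(1-C/\sqrt k)$. This gives the upper bound.

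For the lower bound, use tiles of area $S$ and a very sparse sublattice $\Lambda$ of their translation lattice. Add to the $E_j$ a copy of $K$ in each tile that misses $\Omega+\Lambda$. Each added cell cancels the area of its tile in the deficit. Hence
$$0\le\mathcal D\le2S\Big(k-\sum_{j=1}^kr_j\Big)+C\sqrt k.\tag{15}$$
In the original scale this reads
$$\sum_{j=1}^k\frac1{h(\Omega_j)}\le\sqrt{k|\Omega|/S}+C_\Omega,\tag{16}$$
which gives the lower bound.

**(d)** We may assume that $\eta$ is small. By (b), the harmonic mean of the cluster is at most $1+C/\sqrt k$. So (15) gives $\mathcal D\le C\sqrt k$, and by (2) the periodic packing above has $O(\sqrt k)$ defects.

A cell that is regular in that packing, but not in the cluster, has in its flower an added copy of $K$ near $\partial\Omega$. There are $O(\sqrt k)$ such copies, and each serves boundedly many cells.

**(c)** The first assertion follows by copying the cluster into every tile and applying (1).

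For a rectangle, repeat the cluster along the rectangular grid. Then $\mathcal D=2S(k-\sum r_j)$. By (2), it suffices to show that the number $n$ of $\eta$-defects is at least $c\sqrt k$, for some absolute $\eta$.

If $\eta$ is small, the six companions of a regular cell lie in the same rectangle as that cell. Otherwise, letting $\eta\to0$, we would obtain a line that cuts no set of an exact flower and separates $K^0$ from some $K^i$. Such a line contains their common side. It then passes through the centres of two other sets of the flower, which is impossible.

Let $d$ be the distance between adjacent centres in a flower. For every $E_j$ that is $\eta$-close to a copy of $K$, choose one such copy and draw the open disc of radius $d$ about its centre. Let $W$ be the union of these discs. For small $\eta$, the circle of a regular cell is covered by the discs of its six companions. Hence
$$P(W)\le2\pi d\,n,\qquad|W|\ge(A_*-\eta)(k-n).$$
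The isoperimetric inequality gives $n\ge c\sqrt k$.

**(a)** Given $\epsilon>0$, choose a finite union $U\subset\Omega$ of squares with disjoint closures such that $|\Omega\setminus U|<\epsilon$. The proof of (b) applies to $U$, and $M_{k,p}(\Omega)\le M_{k,p}(U)$. This gives the upper bound.

Let $E_1,\dots,E_k\subset\Omega$ be disjoint. Let $\ell_j$ be the length of the part of $\partial U$ on which $E_j$ has density one. Then $\sum\ell_j\le P(U)$ and $P(E_j\cap U)\le P(E_j)+\ell_j$. With the convention $r(\emptyset)=0$, the isoperimetric inequality gives
$$r(E_j)\le r(E_j\cap U)+\frac{\ell_j}{4\pi}+\sqrt{\frac{|E_j\setminus U|}{4\pi}} .$$
By (16) for $U$ and Cauchy–Schwarz,
$$\sum_jr(E_j)\le\sqrt{k|\Omega|/S}+\sqrt{k\epsilon/4\pi}+C_U .$$
Let $k\to\infty$ and then $\epsilon\to0$. ∎

### Robin eigenvalues

Fix $\omega>0$. For a bounded Lipschitz open set $D$, let
$$\lambda_1(D;\omega)=\inf_{f\in H^1(D)\setminus\{0\}}\frac{\int_D|\nabla f|^2+\omega\int_{\partial D}f^2}{\int_Df^2}.$$

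**Corollary 10.** Let $\Omega$ be a bounded Lipschitz domain and $-1\le p\le\infty$. The infimum of the $p$-mean of $\lambda_1(\Omega_j;\omega)$ over $k$ disjoint Lipschitz open subsets of $\Omega$ equals $\omega\,h_k(\Omega)+O(1)$.

*Proof.* For the upper bound, use constant test functions on the Cheeger sets of the hexagons in (b).

For the lower bound, let $0<t\le\omega$. The inequality $|\nabla f|^2+t^2f^2\ge t|\nabla(f^2)|$ and the coarea formula give $\lambda_1\ge th-t^2$. Taking $t=\min\{\omega,h/2\}$ yields
$$\frac1{\lambda_1}\le\frac1{\omega h}+\frac4{h^2}.$$
Sum over the cells, and use (16) together with $\sum h(\Omega_j)^{-2}\le|\Omega|/4\pi$. ∎

### The range of exponents

Some restriction on $p$ is necessary. A disc $D$ has $h(D)^{-2}=|D|/4\pi$, and $4\pi<S$. Choose $n$ disjoint discs in the unit square with total area greater than $4\pi/S$. The $p$-mean of their Cheeger constants is less than $h(H)\sqrt n$ for $p\le-2$, and by continuity for $p$ slightly above $-2$. Repeating this pattern on a fine grid shows that Theorem 1(a) fails for these $p$. The critical exponent thus lies in $(-2,-1]$. We do not determine it.
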